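# A penalty proof of the persistence of rigid Hamiltonian stationary Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Legendre and Rollin proved that a rigid Hamiltonian stationary Lagrangian in a closed Kähler manifold survives every small change of the compatible almost complex structure. We give a short proof. A finite-rank quadratic penalty makes the critical point nondegenerate, and one differentiation shows that the penalty vanishes wherever the critical value is minimal along an orbit of the symmetry group. The argument applies to every Riemannian metric $C^2$-close to the Kähler metric. We also show that the companion statement for torus fibrations is false as stated, and we prove a replacement that needs neither rigidity nor stability.

## 1. Introduction

Let $(M^{2n},\omega,J_0)$ be a closed Kähler manifold. Let $\mathcal{AC}_\omega$ be the space of smooth compatible almost complex structures, and put $g_J=\omega(\cdot,J\cdot)$ and $g_0=g_{J_0}$. The group $G$ of Hamiltonian isometries of $g_0$ acts on $\mathcal{AC}_\omega$ by pullback. Let $\mathcal K_M$ be the space of *Killing potentials*, the functions whose Hamiltonian flows lie in $G$.

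A Lagrangian embedding $\ell:L\to M$ of a closed manifold is *Hamiltonian stationary* (HSLAG) if its volume is critical under Hamiltonian flows. The Euler–Lagrange equation is $d^*\alpha_H=0$, where $H$ is the mean curvature and $\alpha_H=\ell^*\omega(H,\cdot)$. For $\ell$ HSLAG with respect to $g_0$, let $\Box$ be the linearization of $-d^*\alpha_H$, acting on functions on $L$, and put $\mathcal K_L=\ker\Box$. The embedding is *rigid* if the restriction map $\ell^*:\mathcal K_M\to\mathcal K_L$ is onto.

The main existence theorem of Legendre and Rollin [LR, §1.1] is the following.

**Theorem 1.** *Let $\ell$ be a rigid HSLAG embedding. There are a $G$-invariant neighbourhood $W$ of $J_0$ in $\mathcal{AC}_\omega$ and a map $\psi:W\to\mathrm{Ham}_\omega$, with $\psi(J_0)=\mathrm{id}$, such that every $G$-orbit in $W$ contains a $J$ for which $\psi(J)\circ\ell$ is HSLAG with respect to $J$.*

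We obtain a $C^2$-open $W$, where [LR] has a $C^{2,\eta}$-open one, and our $\psi$ is continuous for the $C^\infty$ topologies. The perturbed metric need not even be compatible with $\omega$.

### Previous work

The only earlier proof of Theorem 1 that I know is in [LR, §4]. It solves the equation modulo an obstruction bundle that moves with the unknown, with an auxiliary function as a parameter. It then rewrites the $G$-translates of the solution as graphs and differentiates the equation along the orbit. Three uniform estimates control the derivative of the solution.

Joyce, Lee and Schoen [JLS] had treated the related problem of small Lagrangians modelled on rigid ones in $\mathbb C^n$. They use a Lyapunov–Schmidt reduction in an equivariant Lagrangian neighbourhood. Bettiol, Piccione and Santoro [BPS] treated perturbations that preserve the symmetry group.

Looking for a critical point along the orbit of a broken symmetry is a classical idea (see [ACE, FM]), used in both [JLS] and [LR]. Its abstract forms do not apply directly here, because the graph charts on Lagrangians of finite regularity are not differentiably compatible [BPS, §4.1].

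### What is new

We keep the minimization over an orbit, but replace the reduction by a penalty. The resulting critical point is unconstrained, so its derivative along the orbit drops out exactly. One Killing potential then shows that the penalty is zero.

The proof needs no splitting of the equation, obstruction bundle, stabilizer, equivariant chart, change of graph chart, or estimate for the derivative of the solution. It uses no result of [LR]. Section 2 sets up the implicit function theorem, and Section 3 is the proof.

Two devices are borrowed. Adding the projection onto the kernel to a degenerate operator is familiar from Simon [S]. Deducing smoothness from the implicit function theorem is Angenent's parameter trick [A].

### Fibrations

A *local HSLAG fibration* is a family of HSLAG tori $\ell_t:\mathbb T^n\to M$, for $t$ near $0\in\mathbb R^n$, such that $(t,x)\mapsto\ell_t(x)$ is an embedding. Say that it *persists for $J$* if there is one $v\in\mathrm{Ham}_\omega$ such that $v\circ\ell_t$ is HSLAG for $J$ for all small $t$.

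Let $G_\ell^0$ be the identity component of the stabilizer of $\ell_0(\mathbb T^n)$. The fibration theorem of [LR, §1.2] asserts that a $G_\ell^0$-invariant fibration with $\ell_0$ rigid persists for every *positive* $J$ near $J_0$. (Positivity is recalled in Section 5.) If $\ell_0$ is also stable, meaning $\Box\ge0$, they deduce persistence on an open set with $J_0$ in its closure. We prove this last conclusion without any of the three hypotheses.

**Theorem 2.** *For every local HSLAG fibration of $(M,\omega,J_0)$ there is a smooth path $J_s\in\mathcal{AC}_\omega$ starting at $J_0$ with the following property. For each small $s>0$, the fibration persists for all $J$ in a $C^2$-neighbourhood of $J_s$.*

The assertion about *every* positive $J$ is false.

**Theorem 3.** *The fibration of the round $S^2$ by parallels near the equator is $G_\ell^0$-invariant, and the equator is rigid and stable. There is a smooth path $J_s$ starting at $J_0$ such that, for all small $s>0$, $J_s$ is positive and the fibration does not persist for $J_s$.*

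All references to [LR] are to the arXiv text.

## 2. Graphs and the implicit function theorem

We use three standard facts.

**(a)** By Weinstein's theorem [MS], a neighbourhood of $\ell(L)$ is symplectomorphic to a neighbourhood of the zero section of $\mathrm{pr}:T^*L\to L$, with $\ell$ as the zero section. We choose signs so that the Hamiltonian flow of $\varphi\circ\mathrm{pr}$ is translation by $t\,d\varphi$.

**(b)** The operator $\Box$ is self-adjoint and equals $\Delta^2$ plus lower-order terms ([O]; see [JLS, §2.2]). A self-adjoint elliptic operator of order four on $L$ is Fredholm of index zero from $W^{3,p}$ to $W^{-1,p}$ for $1<p<\infty$, and its kernel consists of smooth functions.

**(c)** The subgroup $G^0\subset G$ generated by the flows of Killing potentials is compact. Indeed, a Killing field is Hamiltonian exactly when it acts trivially on the Albanese torus [LS], so $G^0$ is closed in the isometry group.

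Fix a finite $p>\max(n,2)$, and put
$$X=W^{3,p}(L)\subset C^2(L),\qquad Y=W^{-1,p}(L).$$
The $L^2$ pairing $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$ are those of $\ell^*g_0$. For small $f\in X$, let $\ell_f:L\to M$ be the graph of $df$. For a Riemannian metric $g$ on $M$, define $V$ and $E$ by
$$V(f,g)=\mathrm{Vol}_g(\ell_f),\qquad \langle E(f,g),\varphi\rangle=D_fV(f,g)\,\varphi .$$

If two functions agree on a Lagrangian submanifold, their Hamiltonian fields differ along it by a tangent field. Tangent fields do not contribute to the first variation of volume. Apply this to a function $F$ on $M$, with Hamiltonian flow $u_t$, and to $F\circ\ell_f\circ\mathrm{pr}$. For smooth $f$ and $g$ we get
$$\frac{d}{dt}\Big|_{0}\mathrm{Vol}_g(u_t\circ\ell_f)=\langle E(f,g),\,F\circ\ell_f\rangle. \tag{1}$$
Thus $\ell_f$ is HSLAG for $g$ exactly when $E(f,g)=0$. Moreover $E(f,g_0)$ is $-d^*\alpha_H$ times a ratio of volume densities that equals $1$ at $f=0$. Since $\ell$ is HSLAG, it follows that $D_fE(0,g_0)=\Box$.

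The next lemma says that a nondegenerate solution persists. Symmetry and rigidity play no role in it.

**Lemma.** *Let $g_*$ be a smooth metric with $E(0,g_*)=0$. Let $P$ be the $L^2$-orthogonal projection onto a finite-dimensional space of smooth functions, and suppose that $D_fE(0,g_*)+P:X\to Y$ is invertible. Then, on a neighbourhood of $g_*$ in the space of $C^2$ metrics, there is a $C^1$ map $g\mapsto f_g\in X$ with $f_{g_*}=0$ and*
$$E(f_g,g)+Pf_g=0. \tag{2}$$
*For smooth $g$, the function $f_g$ is smooth and depends continuously on $g$ in the $C^\infty$ topologies.*

*Proof.* In coordinates, the integrand of $V$ is a smooth function of $g\circ\ell_f$ and $\partial^2f$. Differentiating and integrating by parts once gives
$$E(f,g)=\operatorname{div}(A\cdot\partial^3f+B), \tag{3}$$
where $A$ and $B$ are smooth functions of $x$, $\partial f$, $\partial^2f$, $g\circ\ell_f$ and $(\partial g)\circ\ell_f$.

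By Taylor's formula and uniform continuity, composition $C^m(M)\times C^0(L,M)\to C^0(L)$ is a map of class $C^m$. Hence $A$ and $B$ are $C^m$ functions of $(f,g)\in X\times C^{m+1}$ with values in $C^0$. Multiplication $C^0\times L^p\to L^p$ and $\operatorname{div}:L^p\to Y$ are bounded, so $E$ is $C^m$ with values in $Y$. For $m=1$, the implicit function theorem gives $f_g$. Shrink the neighbourhood so that $D_fE(f_g,g)+P$ remains invertible.

For smoothness, fix $x\in L$. Choose a smooth family of diffeomorphisms $\tau_a$ of $L$, for small $a\in\mathbb R^n$, such that $\tau_0=\mathrm{id}$ and $a\mapsto\tau_a(x)$ is a chart. Then $w=f_g\circ\tau_a$ solves
$$\tau_a^*\big[E(w\circ\tau_a^{-1},g)+P(w\circ\tau_a^{-1})\big]=0 .$$
By the chain rule, the first term is an expression of type (3) in $w$, with $a$ entering the coefficients as a smooth parameter. The second is a finite-rank operator depending smoothly on $a$. So the left side is $C^m$ in $(a,w,g)\in\mathbb R^n\times X\times C^{m+1}$, and its $w$-derivative at $(0,f_g,g)$ is invertible.

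The map $(a,g)\mapsto f_g\circ\tau_a\in X$ is continuous. By local uniqueness it coincides with the implicit function, so it is $C^m$. Evaluating at $x$ shows that $f_g(\tau_a(x))$ is $C^m$ in $(a,g)$. Thus $g\mapsto f_g$ is continuous from $C^{m+1}$ to $C^m$, for every $m\geq1$. ∎

## 3. Proof of Theorem 1

**Penalize.** Let $P$ be the projection onto $\mathcal K_L$. Since $P\Box=0$, the equation $(\Box+P)f=0$ gives $Pf=0$ and $\Box f=0$, hence $f=0$. By (b), $\Box+P$ is invertible, so the Lemma applies with $g_*=g_0$. Equation (2) says that $f_g$ is a critical point of
$$f\longmapsto V(f,g)+\tfrac12\|Pf\|^2 . \tag{4}$$
Let $R(g)$ be the critical value.

By rigidity, there is a linear map $\sigma:\mathcal K_L\to\mathcal K_M$ with $\sigma(k)\circ\ell=k$. The space $\mathcal K_L$ is finite-dimensional, and $\ell_{f_g}\to\ell$ uniformly as $g\to g_0$. So for all $g$ in a small $C^2$-ball $\mathcal W$ of smooth metrics around $g_0$,
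$$\|\sigma(k)\circ\ell_{f_g}-k\|\le\tfrac12\|k\|\qquad(k\in\mathcal K_L). \tag{5}$$
We define the $C^2$ norm using $g_0$ and its Levi-Civita connection, so that $\mathcal W$ is $G$-invariant.

**Minimize.** By (c), $R$ attains a minimum on each $G^0$-orbit in $\mathcal W$. Let $g$ be a minimum point. Put $f=f_g$ and $k=Pf$, so that $E(f,g)=-k$. Let $u_t\in G^0$ be the Hamiltonian flow of $\sigma(k)$.

Because $f$ is critical for (4), the variation of $f_{u_t^*g}$ contributes nothing to the derivative of $R(u_t^*g)$ at $t=0$. Therefore, by (1) and (5),
$$0=\frac{d}{dt}\Big|_{0}R(u_t^*g)=\frac{d}{dt}\Big|_{0}\mathrm{Vol}_g(u_t\circ\ell_f)=-\langle k,\,\sigma(k)\circ\ell_f\rangle\le-\tfrac12\|k\|^2 .$$
Hence $k=0$, and $\ell_f$ is HSLAG for $g$.

**Define $\psi$.** Let $\chi$ be a cutoff function supported in the Weinstein neighbourhood and equal to $1$ on a disc bundle. After shrinking $\mathcal W$, this disc bundle contains all the graphs $\ell_{f_g}$. Put $W=\{J:g_J\in\mathcal W\}$, and let $\psi(J)$ be the time-one Hamiltonian flow of $\chi\cdot(f_{g_J}\circ\mathrm{pr})$.

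Then $\psi$ is continuous, $\psi(J_0)=\mathrm{id}$, and $\psi(J)\circ\ell=\ell_{f_{g_J}}$. Since $g_{u^*J}=u^*g_J$ for $u\in G$, the set $W$ is $G$-invariant, and every orbit in it contains a $J$ for which $g_J$ is a minimum point as above. ∎

This completes the proof of the main theorem. The remaining two sections concern fibrations.

## 4. Proof of Theorem 2

Choose action–angle coordinates $(x,y)\in\mathbb T^n\times\mathbb R^n$ near the central fibre $\{y=0\}$, so that the fibres are the tori $\{y=c\}$. Use the pairing defined by $dx$. Let $V(c,f,g)$ be the volume of the graph of $c+df$, and let $E(c,f,g)$ be its derivative in $f$. The Lemma and its proof hold with $c$ as an additional smooth parameter. By hypothesis, $E(c,0,g_0)=0$ for all small $c$.

**The path.** Let $\mu(x)\,dx$ be the volume density of the central fibre. Choose a smooth function $\rho$, supported in the chart, equal to $|y|^2/(2\mu(x))$ near $y=0$. Let $\mathcal T$ be the tangent distribution of the fibres. Let $A_s$ act by $e^{s\rho/n}$ on $\mathcal T$ and by $e^{-s\rho/n}$ on $J_0\mathcal T$, and as the identity outside the chart. The two distributions are complementary and Lagrangian, so $A_s$ preserves $\omega$. Thus $J_s=A_s^{-1}J_0A_s$ is compatible, with metric $g_s=g_0(A_s\cdot,A_s\cdot)$.

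Consider a graph with height $y$ and slope $q$ at some point. Passing from $g_0$ to $g_s$ multiplies its volume density by a smooth factor, which is $e^{s\rho}$ if $q=0$ and is $1$ if $\rho=0$. The density therefore changes by $\frac s2|y|^2+O((|y|+|q|)^3)$. Since $\int c\cdot df\,dx=0$,
$$V(c,f,g_s)=V(c,f,g_0)+\frac s2\int\big(|c|^2+|df|^2\big)\,dx+O\big((|c|+\|f\|_{C^2})^3\big).$$
Consequently, at $(0,0,g_s)$,
$$E=0,\qquad D_cE=0,\qquad D_fE=\mu\Box+s\Delta_0, \tag{6}$$
where $\Delta_0\ge0$ is the flat Laplacian.

**The perturbed tori.** Let $P$ be the projection onto the constants. By the Gårding and Poincaré inequalities, $\mu\Box+s\Delta_0+P$ is positive for large $s$, hence invertible. Since $\Delta_0:X\to Y$ is compact, Riesz–Schauder theory shows that invertibility fails only on a set of $s$ with no finite accumulation point. In particular, it holds for all small $s>0$.

Fix such an $s$. The Lemma gives solutions $f_{c,g}$ of $E+Pf=0$ for $(c,g)$ near $(0,g_s)$. Pairing with $1$ gives $Pf_{c,g}=0$, so $E=0$. Thus the graph of $c+df_{c,g}$ is HSLAG for $g$.

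By (6), $\partial_cf_{c,g}=0$ at $(0,g_s)$. This derivative is continuous with values in $X\subset C^2$. Hence, for $|c|<\delta$ and $g$ in a $C^2$-neighbourhood of $g_s$, the matrix $\partial_c\partial_xf_{c,g}$ has operator norm at most $\frac12$. For such a smooth $g$, the maps
$$\Psi_\tau(x,c)=\big(x,\ c+\tau\,df_{c,g}(x)\big),\qquad 0\le\tau\le1,$$
are therefore embeddings of $\mathbb T^n\times\{|c|<\delta\}$.

**One Hamiltonian map.** Let $\beta$ be a cutoff function supported in $\{|c|<\delta\}$ and equal to $1$ near $0$. Define $F_\tau(\Psi_\tau(x,c))=\beta(c)f_{c,g}(x)$, and extend $F_\tau$ by zero.

For small $c$, the function $F_\tau$ agrees with $f_{c,g}\circ\mathrm{pr}$ on the graph of $c+\tau\,df_{c,g}$. Their Hamiltonian fields thus differ there by a tangent field. So the flow of $F_\tau$ carries $\{y=c\}$ through these graphs, and its time-one map is the required $v$. ∎

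## 5. Proof of Theorem 3

We first recall positivity [LR, §6.2]. To each $J$ near $J_0$, Legendre and Rollin attach a graph $\ell_{h(J)}$, where $h$ depends smoothly on $J$ and $h(J_0)=0$. They call $J$ *positive* if
$$u\longmapsto\mathrm{Vol}_{g_J}\big(u\circ\ell_{h(u^*J)}\big), \tag{7}$$
viewed as a function on $G/G_\ell^0$, has a nondegenerate local minimum. We need no other property of $h$.

On a surface, the HSLAG curves are those of constant geodesic curvature. On the unit sphere, $G=SO(3)$, and $G_\ell^0=SO(2)$ preserves each parallel. On the equator, $\Box=\partial_\theta^4+\partial_\theta^2\ge0$. Its kernel is spanned by $1,\cos\theta,\sin\theta$, which are restrictions of Killing potentials. So the equator is rigid and stable. We identify $G/G_\ell^0$ with the sphere of poles $\nu$ of oriented great circles $C_\nu$.

### The metrics

Put
$$Q=x_1^2-x_2^2,\qquad T=\sum_{i=1}^3(5x_i^3-3x_i),\qquad \phi=Q+T,\qquad \hat g_s=(1+2s\phi)\,g_0 .$$
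The functions $Q$ and $T$ are spherical harmonics of degrees $2$ and $3$. Hence $\hat g_s$ has area $4\pi$ and Gauss curvature
$$K_s=1+s(4Q+10T)+O(s^2). \tag{8}$$
Moser's theorem [MS] gives a smooth path of diffeomorphisms $m_s$, with $m_0=\mathrm{id}$, such that $m_s^*\hat g_s$ has area form $\omega$. Put $J_s=m_s^*J_0$. Then $g_{J_s}=m_s^*\hat g_s$.

Since $T$ is odd and $Q$ is a trace-free quadratic form,
$$\int_{C_\nu}\phi=-\pi Q(\nu). \tag{9}$$
Great circles are geodesics, so neither $m_s$ nor $h$ affects their length to first order in $s$. For $J=J_s$, the function (7) is therefore $2\pi-s\pi Q(\nu)+O(s^2)$ in $C^2(S^2)$. As $-Q$ has a nondegenerate minimum at $e_1$, the structure $J_s$ is positive for all small $s>0$.

Suppose that the fibration persists for a sequence $s\to0^+$. Applying $m_s$, we obtain an annulus foliated by embedded closed curves of constant $\hat g_s$-curvature. Its central leaf $\gamma_s$ bounds a disc $D_s$ of $\hat g_s$-area $2\pi$. Let $\kappa_s$ be the curvature of $\gamma_s$ and $2\pi\lambda_s$ its length. We derive a contradiction, passing to subsequences freely.

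### Step 1: the central leaf converges to a great circle

The round isoperimetric inequality bounds $\lambda_s$ away from zero. Gauss–Bonnet gives
$$2\pi\lambda_s\kappa_s=2\pi-\int_{D_s}K_s=O(s),$$
so $\kappa_s=O(s)$. Thus $\gamma_s$ solves an $O(s)$ perturbation of the round geodesic equation.

Take longitude $\theta$ and latitude $z$ relative to a great circle tangent to $\gamma_s$, and traverse $\gamma_s$ periodically from the point of tangency. By smooth dependence for ordinary differential equations, an initial arc is a graph $z(\theta)$, $0\le\theta\le4\pi$, with $z=O(s)$ in $C^1$.

The second-order equation for $z$ is $2\pi$-periodic in $\theta$. The round geodesic equation has linearization $z''+z=0$. Hence $\zeta(\theta)=z(\theta+2\pi)-z(\theta)$ satisfies a linear equation
$$\zeta''+O(s)\,\zeta'+(1+O(s))\,\zeta=0 .$$
By Sturm comparison, $\zeta$ has a zero in $[0,2\pi]$. Since $\gamma_s$ is embedded, it closes up after one turn.

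Its round length is then $\int_0^{2\pi}(\cos^2z+z'^2)^{1/2}d\theta=2\pi+O(s^2)$. Along a subsequence, $\gamma_s\to C_\nu$ in $C^1$ for some $\nu$. By (9), its $\hat g_s$-length is $2\pi-s\pi Q(\nu)+o(s)$, so
$$\lambda_s^2=1-sQ(\nu)+o(s). \tag{10}$$

### Step 2: the limit is a coordinate circle

Move $\gamma_s$ by the rotations generated by a Killing field $\xi$ of $g_0$. The first variation of $\hat g_s$-length is $\kappa_s$ times that of the enclosed area. With round length and area elements, this reads
$$s\int_{\gamma_s}\frac{\xi\phi}{\sqrt{1+2s\phi}}=2s\,\kappa_s\int_{D_s}\xi\phi .$$
Dividing by $s$ and passing to the limit gives $\int_{C_\nu}\xi\phi=0$ for every $\xi$. By (9), $\nu$ is a critical point of $Q$. Hence $\nu=\pm e_i$ for some $i$.

### Step 3: the neighbouring leaves give a contradiction

Parametrize $\gamma_s$ by $\theta=\text{arclength}/\lambda_s$. Let $w_s$ be the normal velocity of the foliation along $\gamma_s$. It is nowhere zero, so we may normalize it to be positive with mean $1$.

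Every leaf has constant curvature, so the variation of curvature is constant along $\gamma_s$:
$$w_s''+\lambda_s^2(K_s+\kappa_s^2)\,w_s=c_s .$$
By (8) and (10), this takes the form
$$w_s''+(1+sq_s)\,w_s=c_s,\qquad q_s\to q=\big(4Q-Q(\nu)+10T\big)\big|_{C_\nu}\ \text{ uniformly}. \tag{11}$$
Taking means gives $c_s\to1$. Thus $w_s''$ is bounded in $L^1$, and $w_s$ is bounded in $C^1$. A subsequence converges uniformly to a function $w\ge0$ with $w''+w=1$. So $w-1=a\cos\theta+b\sin\theta$, and $|w-1|\le1$.

Multiply (11) by $e^{i\theta}$, integrate, divide by $s$, and pass to the limit. This gives $\int_0^{2\pi}q\,w\,e^{i\theta}d\theta=0$. Under $\theta\mapsto\theta+\pi$, the function $Q$ is unchanged, while $T$, $w-1$ and $e^{i\theta}$ change sign. Since $|Q|\le1$, we obtain
$$10\left|\int_0^{2\pi}Te^{i\theta}d\theta\right|=\left|\int_0^{2\pi}\big(4Q-Q(\nu)\big)(w-1)\,e^{i\theta}d\theta\right|\le10\pi .$$
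The left side does not depend on the origin or direction of $\theta$. On each coordinate circle, in the standard angle,
$$T=\tfrac34(\cos\theta+\sin\theta)+\tfrac54(\cos3\theta-\sin3\theta).$$
The left side therefore equals $\frac{15\sqrt2}{2}\pi>10\pi$, a contradiction. ∎

**Remark.** The step of [LR] that fails is the last one of §6.4. There a smooth family $v_t\circ\ell_t$ of HSLAG tori is replaced by $v\circ\ell_t$ for a single $v$. This requires the perturbed family to remain a fibration, which positivity does not ensure. In Section 4 it is ensured by the identity $D_cE=0$ in (6).
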